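# Small semimodular lattices with a prescribed congruence lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grätzer, Lakser and Schmidt proved in 1998 that a finite distributive lattice with $n$ join-irreducible elements is the congruence lattice of a planar semimodular lattice with $O(n^3)$ elements. We decide whether this bound is optimal. For planar semimodular lattices it is. For semimodular lattices it is not: $O(n^2\sqrt{\log n})$ elements always suffice, and $\Omega(n^2)$ are sometimes necessary. The construction is a non-planar version of Czédli's lamps.

## 1. Introduction

All lattices are finite. For a distributive lattice $D$, let $\operatorname{sm}(D)$ be the least size of a semimodular lattice $L$ with $\operatorname{Con}L\cong D$. Define $\operatorname{psm}(D)$ in the same way with $L$ planar and semimodular. Let $\operatorname{sm}(n)$ and $\operatorname{psm}(n)$ be the maxima of these numbers over all $D$ with $n$ join-irreducible elements.

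### Previous results

- Without semimodularity, $O(n^2)$ elements suffice (Grätzer, Lakser and Schmidt [11]). The exponent cannot be lowered (Grätzer, Rival and Zaguia [14]), and there is a lower bound of order $n^2/\log n$ (Freese [5], Grätzer and Wang [15]).
- Grätzer, Lakser and Schmidt [12] proved $\operatorname{psm}(n)=O(n^3)$. They left open whether this size is optimal, for semimodular or for planar semimodular lattices.
- Grätzer and Knapp [9, 10] proved that the optimal order is $n^3$ in the smaller class of *rectangular* lattices.

To my knowledge, the best bounds so far were therefore
$$c\,n^2/\log n\le \operatorname{sm}(n)\le \operatorname{psm}(n)\le C\,n^3 .$$

### New results

**Theorem A.** *If a distributive lattice $D$ has $n\ge1$ join-irreducible elements and $\mu$ coatoms, then*
$$\operatorname{sm}(D)\le 552\,n^2\Bigl(2+\sqrt{2\ln(1+\mu)}\Bigr).$$

**Theorem B.** *Let $n\ge3$ and $d=\lfloor (n-1)/2\rfloor$. There is a distributive lattice $D_n$ with $n$ join-irreducible elements and one coatom such that*
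$$\operatorname{sm}(D_n)\ge d^2/16\qquad\text{and}\qquad \operatorname{psm}(D_n)\ge d^3/32 .$$

Since $\mu\le n$, these theorems and [12] answer both forms of the optimality question.

**Corollary.**

1. $\operatorname{psm}(n)=\Theta(n^3)$.
2. $\Omega(n^2)\le\operatorname{sm}(n)\le O(n^2\sqrt{\log n})$. *In particular, the optimal exponent for semimodular lattices is $2$.*
3. *Among distributive lattices with a bounded number of coatoms, the maximum of $\operatorname{sm}(D)$ is $\Theta(n^2)$.*

I do not know whether the factor $\sqrt{\log n}$ in part 2 can be removed.

### The method

Czédli [1] represents the join-irreducible congruences of a slim rectangular lattice by *lamps*. An internal lamp sends a beam to each of the two lower boundaries, and the order of the congruences is read off from the illuminated regions. In the plane, a lamp has at most two upper covers in this order. So many coverings require many lamps, and we show that this forces cubic size.

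For the upper bound we keep the two beams and give up planarity. A lamp becomes a basis vector that occurs in two flags of a vector space. We widen part of its illuminated region into a box, in which that one lamp realizes many coverings. The boxes are disjoint, which keeps the lattice small.

Two further ingredients are borrowed. The two flags follow the description of slim semimodular lattices by permutations [4]. The use of $M_3$ to identify congruences comes from [11, 12].

## 2. Preliminaries

The facts in this section are standard; see [6].

An *edge* is an interval $[x,y]$ with $x\prec y$. A congruence is determined by the edges it collapses. The join-irreducible congruences are exactly the congruences $\operatorname{con}(x,y)$ generated by edges. Perspective edges generate the same congruence, and so do all edges of a cover-preserving sublattice $M_3$.

A distributive lattice $D$ is isomorphic to the lattice of down-sets of its poset $\mathrm J(D)$ of join-irreducible elements. Its coatoms correspond to the maximal elements of $\mathrm J(D)$.

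The *gluing* of lattices $K_1$ and $K_2$ identifies a filter of $K_1$ with an isomorphic ideal of $K_2$. Its congruences correspond, by restriction, to the pairs of congruences of $K_1$ and $K_2$ that agree on the overlap. Every edge lies in $K_1$ or in $K_2$.

Gluing preserves semimodularity. Indeed, any element lies together with all its upper covers in one of the two parts, so two distinct upper covers of it are covered by their join.

## 3. The construction

Fix a poset $P=\{c_1,\dots,c_n\}$, whose elements we call *colours*. Let $A_1,\dots,A_r$ be pairwise disjoint subsets of $P$, called *classes*, and let $m_k\in P$ be an upper bound of $A_k$. Put
$$R_k=\{(a,b):a\in A_k,\ a\prec b\text{ in }P\},\qquad R=\bigcup_kR_k,$$
$$w_k=\bigl\lceil\sqrt{|R_k|}\,\bigr\rceil,\qquad w=\sum_k w_k .$$

**Proposition 1.** *Suppose $w\le 2n$. There is a semimodular lattice $L$ with $|L|\le552n^2$, and a colouring of its edges by $P$, with the following properties.*

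1. *For every down-set $H$ of $P$, some congruence collapses exactly the edges with colours in $H$.*
2. *Edges of the same colour generate the same congruence.*
3. *If $(a,b)\in R$, a congruence that collapses the edges of colour $b$ also collapses those of colour $a$.*
4. *$L$ has an ideal and a filter that are chains with edge colours $c_1,\dots,c_n$, from bottom to top.*

The rest of this section proves the proposition.

### 3.1. Two words

List the pairs in $R$ so that pairs with the same second coordinate are consecutive. In the induced order, cut each $R_k$ into at most $w_k$ nonempty consecutive groups, each with at most $w_k$ pairs.

For each group of $R_k$, introduce four letters of colour $m_k$: a *lamp* $v$, and letters $s_v,g_v,g'_v$. We call $v$ a lamp of class $k$. For $\varphi\in R$, let $v(\varphi)$ be the lamp of the group containing $\varphi$.

The **X-word** is obtained from the list $R$ in three steps.

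- For each lamp $v$, insert $s_v$ immediately before the first pair of its group. Insert the two letters $g_v\,v$ immediately after the last pair of its group.
- Replace each maximal uninterrupted run of pairs with the same second coordinate $b$ by one new letter of colour $b$. Write $x_\varphi$ for the letter that replaces the run containing $\varphi$.
- Add $n$ new letters of colours $c_1,\dots,c_n$ at the beginning, and another $n$ such letters at the end.

The **Y-word** starts with $n$ new letters of colours $c_1,\dots,c_n$. It continues with one *segment* for each $k=1,\dots,r$. Segment $k$ consists of:

- first, for each $a\in A_k$, two consecutive new letters $t_a\,y_a$, of colours $m_k$ and $a$ respectively;
- then, for each lamp $v$ of class $k$, the two letters $g'_v\,v$.

A lamp occurs once in each word. Every other letter is called *ordinary*, and occurs once in exactly one word. Each word has ordinary letters of every colour.

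There are at most $w$ lamps and at most $n+2w$ runs. Hence the lengths $p$ and $q$ of the X-word and the Y-word satisfy
$$p\le 3n+5w,\qquad q\le 3n+2w. \tag{1}$$

If $\varphi=(a,b)$ and $v=v(\varphi)$, then $s_v,x_\varphi,v$ occur in this order in the X-word, and $t_a,y_a,v$ occur in this order in the Y-word.

### 3.2. The lattice

Let $V$ be the rational vector space whose basis is the set of letters. Let $V_c$ be the span of the letters of colour $c$. We say that the vectors of $V_c$ have colour $c$, and for a subspace $W$ we put $W_c=W\cap V_c$.

For a letter $z$ of the X-word, let $X^-(z)$ be the span of the letters before $z$, and let $X(z)=X^-(z)+\langle z\rangle$. Let $X_i$ be the span of the first $i$ letters. Define $Y^-(z)$, $Y(z)$ and $Y_j$ similarly.

Choose distinct nonzero rationals $\lambda_\varphi$ for $\varphi\in R$. For $\varphi=(a,b)\in R_k$ and $v=v(\varphi)$, put
$$u_\varphi=v+\lambda_\varphi t_a\in V_{m_k}.$$

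The following subspaces $G$ are the *generators*. Each has a *predecessor* $G^-$ and a colour.

| Generator $G$ | Predecessor $G^-$ | Colour |
|---|---|---|
| $X(z)$ | $X^-(z)$ | that of $z$ |
| $Y(z)$ | $Y^-(z)$ | that of $z$ |
| $M(x,y)=X^-(x)+Y^-(y)+\langle x+y\rangle$ | $X^-(x)+Y^-(y)$ | that of $x$ and $y$ |
| $E_\varphi=X(s_v)+Y^-(t_a)+\langle u_\varphi\rangle$ | $X(s_v)+Y^-(t_a)$ | $m_k$ |
| $F_\varphi=X(x_\varphi)+Y^-(t_a)+\langle u_\varphi,y_a\rangle$ | $X(x_\varphi)+E_\varphi$ | $a$ |

In the first two rows, $z$ is any letter of the relevant word. In the third, $x$ and $y$ are ordinary letters of equal colour, from the X-word and the Y-word respectively. In the last two, $\varphi=(a,b)\in R_k$ and $v=v(\varphi)$.

Let $L$ be the set of all sums of generators, including $0$, ordered by inclusion. It is a lattice. Join is sum, and $W\wedge W'$ is the sum of the generators contained in both $W$ and $W'$. Every $W\in L$ equals $\bigoplus_c W_c$. For each generator $G$ we have $G^-\in L$, and $G$ arises from $G^-$ by adding one new vector whose colour is that of $G$.

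Suppose $W<W'$ in $L$. Choose a generator $G$ of least dimension with $G\subseteq W'$ and $G\not\subseteq W$. Then $G^-\subseteq W$, so $\dim(W+G)=\dim W+1$. Thus the coverings in $L$ are exactly the inclusions of codimension one. Since join is sum, $L$ is semimodular.

Colour an edge $[W,W']$ by the unique $c$ with $W_c\ne W'_c$. Write $\operatorname{con}G$ for $\operatorname{con}(G^-,G)$. By perspectivity,
$$G^-\subseteq W,\ \ G\not\subseteq W\quad\Longrightarrow\quad \operatorname{con}(W,W+G)=\operatorname{con}G. \tag{2}$$
By the preceding paragraph, every edge has the form $[W,W+G]$ in (2), and its colour is that of $G$.

### 3.3. Every down-set gives a congruence

A subspace *involves* a letter $z$ if one of its vectors has nonzero $z$-coordinate. The table shows:

> $(*)$ A generator that involves an ordinary letter $z$ contains all letters preceding $z$ in its word. The only exception is $F_{(a,b)}$ with $z=y_a$.

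A sum involves $z$ only if one of its summands does. So if $W\in L$ involves an ordinary letter $z$ that is not of the form $y_a$, then $W$ contains all letters preceding $z$.

**Lemma 2.** *Let $G$ be a generator of colour $c$, and let $W\in L$. If $G_{c'}\subseteq W$ for all $c'\ge c$, then $G\subseteq W$.*

*Proof.* In each case we apply the consequence of $(*)$ just stated.

- Let $G$ be $X(z)$ or $Y(z)$, with $z$ ordinary and not of the form $y_a$. Then $z\in W$, and hence $G\subseteq W$.
- Let $G=Y(y_a)$ with $a\in A_k$. Since $m_k\ge a$, both $t_a$ and $y_a$ are in $W$. Hence $G=Y(t_a)+\langle y_a\rangle\subseteq W$.
- Let $G=X(v)$ for a lamp $v$. Then $g_v,v\in W$, so $G=X(g_v)+\langle v\rangle\subseteq W$. For $Y(v)$ use $g'_v$.
- Let $G=M(x,y)$. Then $x+y\in W$, so $X^-(x)\subseteq W$. If $y$ is not of the form $y_a$, then $Y^-(y)\subseteq W$ for the same reason. If $y=y_a$, then $t_a\in G$ has colour at least $a$, so $t_a\in W$ and $Y^-(y)=Y(t_a)\subseteq W$.
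- Let $G=E_\varphi$. Then $s_v,u_\varphi\in W$. So $W$ involves $s_v$ and $t_a$, and contains $X(s_v)+Y^-(t_a)$.
- Let $G=F_\varphi$ with $\varphi=(a,b)\in R_k$. The vectors $x_\varphi,u_\varphi,y_a$ have colours $b,m_k,a$, all at least $a$, so they lie in $W$. Thus $W$ involves $x_\varphi$ and $t_a$, and contains $X(x_\varphi)+Y^-(t_a)$. ∎

Let $H$ be a down-set of $P$. For $W\in L$, put $\pi(W)=\bigoplus_{c\notin H}W_c$. Let $\Gamma(W)$ be the set of generators contained in $W$ whose colours are not in $H$.

By Lemma 2, a generator $G$ with colour outside $H$ belongs to $\Gamma(W)$ exactly when $\pi(G)\subseteq\pi(W)$. So $\pi(W)$ determines $\Gamma(W)$.

Conversely, a generator with colour in $H$ satisfies $\pi(G)=\pi(G^-)$. Induction on dimension therefore gives $\pi(W)=\sum_{G\in\Gamma(W)}\pi(G)$. So $\Gamma(W)$ determines $\pi(W)$.

Hence $\pi$ and $\Gamma$ have the same kernel. This kernel is a congruence, because
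$$\pi(W\vee W')=\pi(W)+\pi(W'),\qquad \Gamma(W\wedge W')=\Gamma(W)\cap\Gamma(W').$$
It collapses exactly the edges with colours in $H$. This proves property 1.

### 3.4. Equal colours give equal congruences

By (2), it suffices to show that $\operatorname{con}G$ depends only on the colour of $G$.

For a generator $M(x,y)$, put $W=X^-(x)+Y^-(y)$. The three covers $W+\langle x\rangle$, $W+\langle y\rangle$ and $W+\langle x+y\rangle$ of $W$ generate an $M_3$. By (2),
$$\operatorname{con}X(x)=\operatorname{con}Y(y)=\operatorname{con}M(x,y).$$
Both words have ordinary letters of each colour $c$. So all generators $X(x)$, $Y(y)$, $M(x,y)$ of colour $c$, with $x$ and $y$ ordinary, give one congruence $\gamma_c$.

Now let $\varphi=(a,b)\in R_k$ and $v=v(\varphi)$. We apply (2) to three choices of $W$.

- The space $W=X^-(v)+Y^-(t_a)$ involves neither $v$ nor $t_a$, and it contains $E_\varphi^-$. Its covers obtained by adding $v$, $t_a$ and $u_\varphi$ generate an $M_3$. Hence $\operatorname{con}X(v)=\operatorname{con}E_\varphi=\operatorname{con}Y(t_a)=\gamma_{m_k}$.
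- For $W=X^-(v)+Y^-(v)$, we have $W+X(v)=W+Y(v)\ne W$. Hence $\operatorname{con}Y(v)=\gamma_{m_k}$.
- For $W=F_\varphi^-+Y^-(y_a)$, we have $W+F_\varphi=W+Y(y_a)\ne W$. Hence $\operatorname{con}F_\varphi=\gamma_a$.

Every lamp is $v(\varphi)$ for some $\varphi$, so property 2 follows.

### 3.5. The coverings are enforced

Let $\varphi=(a,b)\in R$ and $v=v(\varphi)$. Put
$$W=X^-(x_\varphi)+E_\varphi+Y(y_a),\qquad W'=W+X(x_\varphi).$$
The space $W$ does not involve $x_\varphi$, so $[W,W']$ is an edge of colour $b$. Also $F_\varphi\subseteq W'$. Thus $N=W\wedge F_\varphi$ is congruent to $F_\varphi$ modulo $\gamma_b$.

We claim that $y_a\notin N$. Otherwise $(*)$ shows that either $t_a\in N$, or $F_\psi\subseteq N$ for some $\psi=(a,b')\in R$.

In every vector of $F_\varphi$, the $t_a$-coordinate is $\lambda_\varphi$ times the $v$-coordinate. This excludes $t_a\in N$. It also shows that $u_\psi\in F_\varphi$ only if $v(\psi)=v$ and $\lambda_\psi=\lambda_\varphi$, that is, only if $\psi=\varphi$. But $F_\varphi\not\subseteq N$, since $x_\varphi\notin W$. The claim follows.

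Therefore $N_a\ne(F_\varphi)_a$, and a maximal chain from $N$ to $F_\varphi$ contains an edge of colour $a$. So $\gamma_a\le\gamma_b$, which is property 3.

### 3.6. The two chains

Every generator not of the form $X(z)$ involves an ordinary letter of the Y-word. So the ideal below $X_n$ is the chain $X_0<\dots<X_n$.

The element $X_{p-n}+Y_q$ contains every $Y(z)$, $E_\varphi$ and $F_\varphi$. Adding any other generator to it gives some $X_i+Y_q$. So the filter above it is the chain $\{X_i+Y_q:p-n\le i\le p\}$.

Both chains have edge colours $c_1,\dots,c_n$. This proves property 4.

### 3.7. Counting the elements

For a lamp $v$ of class $k$, define its *window* and its *box* by
$$\operatorname{Win}(v)=\{i: s_v\in X_i,\ v\notin X_i\},$$
$$\operatorname{Box}(v)=\operatorname{Win}(v)\times\{j:\text{letter }j+1\text{ of the Y-word lies in segment }k\}.$$
The windows of the lamps of one class are disjoint subsets of $\{1,\dots,p\}$. Hence all boxes are pairwise disjoint, and
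$$\sum_{\varphi\in R}|\operatorname{Win}(v(\varphi))|\le\sum_kw_k\,p=wp. \tag{3}$$

Given $W\in L$, take the largest $i$ and $j$ with $X_i\subseteq W$ and $Y_j\subseteq W$. Put $W_0=X_i+Y_j$. Call a generator *extra* if it is contained in $W$ but not in $W_0$. Then $W$ is the sum of $W_0$ and the extra generators, which are of type $M$, $E$ or $F$.

**Type $M$.** Suppose $M(x,y)$ is extra. If $x$ or $y$ were in $W$, both would be, and then $M(x,y)\subseteq X(x)+Y(y)\subseteq W_0$. So neither is in $W$. Hence $x$ is letter $i+1$ of the X-word and $y$ is letter $j+1$ of the Y-word. Thus $(i,j)$ determines the only possible extra generator of type $M$.

**Types $E$ and $F$.** Suppose $G\in\{E_\varphi,F_\varphi\}$ is extra, where $\varphi=(a,b)$ and $v=v(\varphi)$. If $v\in W$, then $t_a\in W$. In that case $Y(t_a)\subseteq W_0$, and also $Y(y_a)\subseteq W_0$ when $G=F_\varphi$. Consequently
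$$v\in W\quad\Longrightarrow\quad G\subseteq W_0+\langle v\rangle. \tag{4}$$
Since $G$ is extra, $v\notin W_0$. On the other hand, $X(s_v)\subseteq X_i$ and $Y^-(t_a)\subseteq Y_j$. Therefore $(i,j)\in\operatorname{Box}(v)$. So all extra generators of types $E$ and $F$ belong to one lamp $v$, and $(i,j)$ determines that lamp.

We now count in two cases.

*Case 1: there is no extra generator of type $E$ or $F$, or the lamp $v$ lies in $W$.* By (4), $W$ is obtained from $W_0$ by possibly adding $v$ and possibly adding the one generator of type $M$. There are at most $4(p+1)(q+1)$ such elements.

*Case 2: some $E_\varphi$ or $F_\varphi$ is extra, and $v\notin W$.* Write $\varphi=(a,b)$. Then $t_a\notin W$, so $t_a$ is letter $j+1$ of the Y-word. Hence all extra generators of types $E$ and $F$ have the same $a$ and the same $v$.

They also have the same $\varphi$, because $v$ lies in the span of any two distinct vectors $v+\lambda t_a$. So $W$ is $W_0+E_\varphi$ or $W_0+F_\varphi$, possibly with the generator of type $M$ added. Here $\varphi$ determines $j$, and $i\in\operatorname{Win}(v)$. By (3), there are at most $4wp$ such elements.

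By (1) and $w\le2n$, we have $p\le13n$ and $q\le7n$. Hence
$$|L|\le4(p+1)(q+1)+4wp\le448n^2+104n^2=552n^2 .$$
This completes the proof of Proposition 1. ∎

## 4. Proof of Theorem A

Let $P=\mathrm J(D)$. It has $n$ elements, of which $\mu$ are maximal. We choose the classes by the greedy set-cover algorithm and use its classical harmonic-sum analysis.

**Lemma 3.** *$P$ has a partition into classes $A_1,\dots,A_r$, each with an upper bound, such that $r\le\mu$ and*
$$\sum_k\sqrt{|R_k|}\le n\sqrt{2\ln(1+\mu)} .$$

*Proof.* Repeatedly choose a maximal element $m_k$ of $P$ whose principal down-set contains the most unassigned elements, and let $A_k$ consist of those elements. Stop when all elements are assigned. No maximal element is chosen twice, so $r\le\mu$. Write $A(a)$ for the class of $a$.

Fix $b\in P$, and list its lower covers $a_1,a_2,\dots$ in reverse order of assignment. Just before $a_h$ is assigned, the elements $a_1,\dots,a_h$ are all unassigned, and they lie below a common maximal element. Hence $|A(a_h)|\ge h$.

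With $\kappa=n/\mu$, summing over $b$ gives
$$\sum_k\frac{|R_k|}{|A_k|+\kappa}=\sum_{a\prec b}\frac1{|A(a)|+\kappa}\le n\sum_{h=1}^n\frac1{h+\kappa}\le n\ln(1+\mu).$$
Also $\sum_k(|A_k|+\kappa)\le 2n$. The Cauchy–Schwarz inequality finishes the proof. ∎

Give class $k$ the weight $w_k$. Since $|R_k|\le n^2$, we have $w_k\le n$. Collect the classes into bundles, closing a bundle as soon as its total weight reaches $n$. Every bundle has weight at most $2n$, and all but the last have weight at least $n$. The number $t$ of bundles therefore satisfies
$$t\le1+\frac1n\sum_kw_k\le2+\sqrt{2\ln(1+\mu)} .$$

Apply Proposition 1 to each bundle, always with the full colour set $P$, to obtain $L_1,\dots,L_t$. Glue the distinguished filter of each $L_i$ to the distinguished ideal of $L_{i+1}$. The resulting lattice $L$ is semimodular and has at most $552n^2t$ elements. The colourings agree on the overlaps.

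By property 2, a congruence of $L$ collapses in each $L_i$ exactly the edges with colours in some set $H_i$. Every overlap contains all colours, so the sets $H_i$ all equal one set $H$. Every covering pair of $P$ belongs to some bundle, so $H$ is a down-set by property 3.

Conversely, for each down-set $H$, the congruences given by property 1 agree on the overlaps and so define a congruence of $L$. Thus $\operatorname{Con}L$ is isomorphic to the lattice of down-sets of $P$, which is $D$. ∎

## 5. A lower bound for all semimodular lattices

In this section $L$ is any semimodular lattice and $P=\mathrm J(\operatorname{Con}L)$. The *colour* of an edge $[x,y]$ is now $\operatorname{con}(x,y)\in P$. Its *level* is the height $\operatorname{ht}(y)$. Let $I_c$ be the set of levels of the edges of colour $c$.

Any two maximal chains of an interval have the same number of edges of each colour (compare [13]). This is the usual Jordan–Hölder induction: two different first edges span a covering square, and opposite sides of that square have equal colours.

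Let $r_c(x)$ be the number of edges of colour $c$ in a maximal chain of $[0,x]$, and put $r(c)=r_c(1)$. Every edge lies on a maximal chain, so $r(c)\ge1$.

**Lemma 4.** $\sum_{c\in P}|I_c|\le2|L|$.

*Proof.* Fix a level $t$, and choose one edge of each colour occurring at that level. The chosen edges form a forest. Indeed, if one of colour $c$ lay on a cycle of chosen edges, then $r_c$ would change exactly once around that cycle.

So the number of colours at level $t$ is at most the number of elements of height $t-1$ or $t$. Sum over $t$. ∎

**Lemma 5.** *Each $I_c$ is an interval of integers. If $a\prec b$ in $P$, then $I_a\cap I_b\neq\emptyset$.*

*Proof.* For edges $\mathfrak p=[x,y]$ and $\mathfrak q$, write $\mathfrak p\to\mathfrak q$ if $\mathfrak q$ lies in $[x\vee z,y\vee z]$ or in $[x\wedge z,y\wedge z]$ for some $z$. Colours weakly decrease along arrows.

We first recall why $\operatorname{con}\mathfrak q\le\operatorname{con}\mathfrak p$ implies that $\mathfrak q$ is reachable from $\mathfrak p$. The equivalence relation generated by the reachable edges is compatible with joins and meets, so it contains $\operatorname{con}\mathfrak p$. Hence the endpoints of $\mathfrak q=[u,u']$ are joined by a path of reachable edges. The map $z\mapsto(z\vee u)\wedge u'$ sends some edge of this path onto $\mathfrak q$, and two more arrows then reach $\mathfrak q$.

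Next we show:

> $(\dagger)$ If $\mathfrak p\to\mathfrak q$, then the colour of $\mathfrak p$ occurs at every level between the levels of $\mathfrak p$ and $\mathfrak q$, inclusive.

In the join case, semimodularity gives $\mathfrak q=[x\vee z,y\vee z]$. As $u$ runs through a maximal chain from $x$ to $x\vee z$, the intervals $[u,u\vee y]$ are edges perspective to $\mathfrak p$. They occupy all the required levels.

In the meet case, choose $y'$ with $x\wedge z\prec y'\le y\wedge z$. Then $y'\not\le x$, so $x\vee y'=y$. As $u$ runs through a maximal chain from $x\wedge z$ to $x$, the intervals $[u,u\vee y']$ are edges of one colour, and the last of them is $\mathfrak p$. They occupy all levels from $\operatorname{ht}(x\wedge z)+1$ to $\operatorname{ht}(y)$. This range includes the level of $\mathfrak q$, and $(\dagger)$ is proved.

Two edges of colour $c$ are joined by a sequence of arrows, and all edges in the sequence have colour $c$. By $(\dagger)$, $I_c$ is an interval.

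If $a\prec b$, a sequence of arrows from an edge of colour $b$ to an edge of colour $a$ uses only these two colours. So one of its arrows goes from colour $b$ to colour $a$. By $(\dagger)$, $I_a$ and $I_b$ meet. ∎

**Proposition 6.** *Let $A,B\subseteq P$ with $|A|=|B|=d\geq 1$ and $a\prec b$ for all $a\in A$ and $b\in B$. If $r(a)\ge\rho$ for all $a\in A$, then $|L|\ge\rho d^2/16$.*

*Proof.* Consider only the colours in $A\cup B$. Call a level $t$ *sparse* if it belongs to $I_c$ for fewer than $d/4$ of them.

At a sparse level $t$, the colours with $t\notin I_c$ include members of both $A$ and $B$. By Lemma 5, their intervals all lie on the same side of $t$. Call $t$ *low* if they lie above $t$, and *high* otherwise.

If $I_c$ contains a low level, it cannot lie entirely above the greatest low level, so it contains that level. Hence fewer than $d/4$ of the intervals contain a low level. Symmetrically, fewer than $d/4$ contain a high level.

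So at least $d/2$ colours of $A$ occur at no sparse level. On a fixed maximal chain, their edges occupy at least $\rho d/2$ different levels, none of them sparse. Therefore $\sum_c|I_c|\ge\rho d^2/8$. Now apply Lemma 4. ∎

## 6. The planar case and the proof of Theorem B

A planar semimodular lattice is *slim* if it has no sublattice $M_3$. We use three published facts.

- **(F1)** Every planar semimodular lattice $L$ arises from a slim planar semimodular cover-preserving sublattice $L_0$ by inserting *eyes*. An eye is a new doubly irreducible element $e$ with $o\prec e\prec i$, where $o\prec x,y\prec i$ is a covering square of $L_0$. One square may receive several eyes. See [8, 2].
- **(F2)** The poset $\mathrm J(L_0)$ is a union of two chains. See [3].
- **(F3)** Every element of $\mathrm J(\operatorname{Con}L_0)$ has at most two upper covers. This is Grätzer's Two-cover Theorem [7]. It is proved with lamps in [1, Corollary 3.6].

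Fix $L$ and $L_0$ as in (F1). Call a square of $L_0$ *marked* if it receives an eye.

**Lemma 7.** *Let $\theta\in\operatorname{Con}L_0$ collapse either all or none of the edges of each marked square. Then $\theta$ is the restriction of a congruence of $L$.*

*Proof.* No element $o$ of $L_0$ has three upper covers. Otherwise, choose below each of three covers a join-irreducible element that is not below $o$. These form an antichain, contrary to (F2).

Let $o\prec x,y\prec i$ be a square with no collapsed edge. We claim that $o$ is greatest and $i$ is least in their respective $\theta$-classes. The claim for $o$ holds because $x$ and $y$ are its only upper covers.

Suppose the claim for $i$ fails. Then $z\equiv i$ for a lower cover $z\ne x,y$ of $i$. We have $x\wedge y=o\not\le z$, since otherwise $z$ would be a third cover of $o$. We have $x\wedge z\not\le y$, since otherwise $x\wedge z\le o\le x$ and $x\wedge z\equiv x$ would collapse $[o,x]$. Similarly, $y\wedge z\not\le x$.

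So for each of $x,y,z$ there is a join-irreducible element that is below the other two but not below it. These three elements form an antichain, contrary to (F2). The claim is proved.

Now insert the eyes one at a time. For a new eye $e$ in $[o,i]$ and an old element $z$, we have $e\vee z=e$ if $z\le o$, and $e\vee z=i\vee z$ otherwise. Meets behave dually.

If $o\equiv i$, put $e$ in their class. This gives a congruence, because $e\vee z$ lies between $o\vee z$ and $i\vee z$, and dually.

Otherwise make $\{e\}$ a class. By the claim, the conditions $z\le o$ and $z\ge i$ depend only on the class of $z$. So we again obtain a congruence.

Neither step changes the least or the greatest element of an old class. The claim therefore remains valid throughout the insertion. ∎

**Proposition 8.** *If $L$ is planar and semimodular, then every $a\in\mathrm J(\operatorname{Con}L)$ has at most $2r(a)$ upper covers.*

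*Proof.* Put $P_0=\mathrm J(\operatorname{Con}L_0)$ and $P=\mathrm J(\operatorname{Con}L)$. For $\alpha\in P_0$, let $f(\alpha)$ be the congruence of $L$ generated by $\alpha$. Then $f$ sends the colour of an edge in $L_0$ to its colour in $L$. The map $f\colon P_0\to P$ is order-preserving. It is onto, because every eye forms an $M_3$ with its square.

Write $\alpha\sim\beta$ if $\alpha$ and $\beta$ are colours in $L_0$ of edges of one marked square. In this case $f(\alpha)=f(\beta)$. Let $\sqsubseteq$ be the reflexive transitive closure of the union of $\sim$ and the covering relation of $P_0$. We show that
$$f(\alpha)\le f(\beta)\iff\alpha\sqsubseteq\beta. \tag{5}$$

The implication from right to left is clear. For the converse, let $\theta$ be the congruence of $L_0$ that corresponds to the down-set $\{\gamma:\gamma\sqsubseteq\beta\}$. By Lemma 7, it is the restriction of some $\theta'\in\operatorname{Con}L$, and $f(\beta)\le\theta'$. If $f(\alpha)\le f(\beta)$, then $\alpha\le\theta$, so $\alpha\sqsubseteq\beta$.

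Let $a\prec b$ in $P$. By (5), a preimage of $a$ is joined to a preimage of $b$ by a sequence of $\sim$-steps and upward covering steps. The images of its terms lie in $\{a,b\}$. Hence there is a covering $\alpha\prec\beta$ in $P_0$ with $f(\alpha)=a$ and $f(\beta)=b$. By (F3), $a$ has at most $2|f^{-1}(a)|$ upper covers.

Finally, a maximal chain of $L_0$ contains an edge of every colour in $P_0$, and it is also a maximal chain of $L$. So $|f^{-1}(a)|\le r(a)$. ∎

**Proof of Theorem B.** Take two $d$-element antichains $A$ and $B$, with every element of $A$ below every element of $B$. Put a chain of $n-2d\in\{1,2\}$ elements on top. Let $D_n$ be the lattice of down-sets of this poset. It has $n$ join-irreducible elements and one coatom.

Let $L$ be semimodular with $\operatorname{Con}L\cong D_n$. Proposition 6 with $\rho=1$ gives $|L|\ge d^2/16$.

Suppose that $L$ is also planar. Each $a\in A$ has $d$ upper covers, so $r(a)\ge d/2$ by Proposition 8. Proposition 6 with $\rho=d/2$ gives $|L|\ge d^3/32$. ∎
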